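\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[The degree formula and volumes near the boundary]{The degree formula and the volume of subvarieties near the Baily-Borel boundary}
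\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In the valence formula for an elliptic modular form of weight $k$, the zeros on $\Sl_2(\Z)\bs\H$ and the order at the cusp add up to $k/12$. Bruinier \cite{Br} proved an analogue for $\Orth(2,p)$ in which the cusps do not appear: under a condition on the Witt rank, the volume of the divisor of a modular form $F$ is its weight times the volume of the arithmetic quotient. He also showed that $\log\|F\|$ lies in some $L^{1+\eps}$, and he suggested that both results extend to other Hermitean domains.

In this note we prove a degree formula for all arithmetic quotients of Hermitean domains, with an optimal error term that is uniform in $F$. The orders of $F$ at the cusps reappear in every dimension, as the second term of the formula. The error term comes from a sharp bound for the volume near the boundary of an arbitrary subvariety. We also determine, for every $F$, all $r$ with $\log\|F\|\in L^r$.

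\medskip

To state the results we need some notation. Let $\calH$ be a bounded symmetric domain of dimension $n$, and let $\Gamma$ be a neat arithmetic group acting on it. (Neatness can always be achieved by passing to a subgroup of finite index.) We assume that $Y=\Gamma\bs\calH$ is not compact. Let $X$ be its Baily-Borel compactification, and put
\[
\partial X=X-Y,\qquad b=\dim\partial X,\qquad c=n-b .
\]
Fix a number $k_0>0$, the weight assigned to the canonical bundle. A holomorphic \emph{modular form} of weight $k$ is a holomorphic function on $\calH$ that is holomorphic at the boundary and satisfies $|F(\gamma x)|=|j(\gamma,x)|^{-k/k_0}|F(x)|$ for $\gamma\in\Gamma$, where $j$ is the Jacobian determinant. Thus all unitary characters are allowed. Meromorphic modular forms are quotients of holomorphic ones. All modular forms will be non-zero. If $K$ is the Bergman kernel, the Petersson norm and its Chern form are
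\[
\|F\|^2=|F|^2K^{-k/k_0},\qquad \Omega=k_0^{-1}dd^c\log K .
\]
Volumes on a subvariety of dimension $d$ are taken with respect to $\Omega^d$.

Embed $X$ in $\PP^M$ by the modular forms of a sufficiently divisible weight. If $W\subset\PP^M$ is the zero set of homogeneous polynomials $P_i$ of a common degree $l$, put
\begin{equation}\label{hW}
h_W(x)=A-\frac1l\log\frac{\sum_i|P_i(x)|^2}{|x|^{2l}},
\end{equation}
with $A$ so large that $h_W\geq1$. A \emph{height} is a continuous function $h$ on $Y$ lying between two positive multiples of $h_{\partial X}$. An example is the reciprocal of the injectivity radius (see section \ref{sect3}). The \emph{truncated degree} of a divisor $D$ on $Y$ is
\[
\deg_T(D)=\int_{D\cap\{h\leq T\}}\Omega^{n-1}.
\]

A stratum $B$ of $\partial X$ gives a realization of $\calH$ as a Siegel domain, with coordinates $(z,w,t)$ and an imaginary part $y$ that ranges over an open cone $\calC\subset\R^u$. Here $z\in\C^u$, $w\in\C^v$, and $u+v$ is the codimension of $B$. In these coordinates $K=h_B(y)^{-(2u+v)}K_1(t)$, with $h_B$ homogeneous of degree one. We fix one such factorization. If $u=1$, we take $h_B=1$ on the generator of the translation lattice. For a holomorphic form with Fourier-Jacobi expansion $F=\sum_\lambda\phi_\lambda(w,t)e^{2\pi i\lambda(z)}$ let
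\[
\nu_F(y)=\min\{\lambda(y);\ \phi_\lambda\neq0\},
\]
and put $\nu_{F/G}=\nu_F-\nu_G$. (For the use of such functions in vanishing theorems see \cite{PY}.)

Suppose that $\dim B=b$, and let $\Gamma_B$ be the stabilizer of the corresponding boundary component. We write $\alpha_B$ for the volume of $\Gamma_B\bs\{h_B>1\}$, and $\ord_B(F)$ for the mean value of $\nu_F/h_B$ on this set. For $u=1$ this is the usual vanishing order. A height is \emph{normalized} if $h/h_B\to1$ at all points of all strata $B$ of dimension $b$. Such heights always exist.

The following degree formula is proved in section \ref{sect6}.

\begin{thm}\label{degree}
a) For every height there is a constant $C$ such that
\[
0\leq k\vol(Y)-\deg_T(\div(F))\leq C\,k\,T^{1-c}
\]
for all $T\geq1$ and all holomorphic modular forms $F$ of all weights $k$.

b) If the height is normalized and $F$ is a meromorphic modular form of weight $k$, then, as $T\to\infty$,
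\[
\deg_T(\div(F))+T^{1-c}\sum_{\dim B=b}\gamma_B\ord_B(F)=k\vol(Y)+o(T^{1-c}),
\qquad \gamma_B=\frac{4\pi c\,k_0\,\alpha_B}{n(2u+v)} .
\]
\end{thm}

The rate of convergence in b) may depend on $F$. Cusp forms have $\ord_B(F)>0$, so the exponent in a) is optimal. For modular curves $c=1$ and $\gamma_B=1$, and b) is the classical valence formula. For $\Orth(2,p)$ we have $n=k_0=p$. In Witt rank one, $c=p$ and $\gamma_B=2\pi\alpha_B$. In Witt rank two, $c=p-1$ and $\gamma_B=4\pi\alpha_B(p-1)/p$.

For $c\geq2$ the limit $T\to\infty$ gives Theorem 1 of \cite{Br}, together with the case $p=3$ of Witt rank two that was left open there. This limiting identity also follows from Mumford's theory of good metrics \cite{Mu}, and it is known for variations of Hodge structure (\cite{CKS}, \cite{Ko}). The new assertions are the uniform error term and the second term.

The error term is a special case of the next result, which we prove in section \ref{sect4}. Subvarieties are understood to be closed, algebraic and irreducible. For a non-compact subvariety $Z\subset Y$, let $c(Z)$ be the codimension of $\overline Z\cap\partial X$ in its closure $\overline Z\subset X$.

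\begin{thm}\label{mass}
a) Let $h$ be a height and $1\leq d\leq n$. Then for $T\geq1$
\[
\sup_Z\frac{\vol(Z\cap\{h>T\})}{\vol(Z)}\asymp\min(1,T^{b-d}),
\]
where $Z$ runs through all subvarieties of $Y$ of dimension $d$.

b) For $h=h_{\partial X}$ and every non-compact subvariety $Z$, the limit
\[
\lim_{T\to\infty}T^{c(Z)}\vol(Z\cap\{h>T\})
\]
exists and is positive and finite.
\end{thm}

In particular, the set where the injectivity radius of $Y$ is less than $\eps$ contains a proportion $O(\eps^{d-b})$ of any subvariety of dimension $d$, whatever its degree. The closest earlier result known to us is the monotonicity formula of Bakker and Tsimerman \cite{BaTs} for horoballs in ball quotients, which builds on Hwang and To \cite{HT}. In that case $\partial X$ is finite and the cusp neighborhoods are disjoint.

Section \ref{sect5} gives the sharp form of Theorem 2 of \cite{Br}. Let $c(F)$ be the least codimension of a boundary stratum for which $\nu_F$ is not identically zero, and $c(F)=\infty$ if there is none. For holomorphic $F$ these are the strata on which $F$ vanishes.

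\begin{thm}\label{tail}
Let $F$ be a meromorphic modular form.

a) If $c(F)<\infty$, then $\vol\{|\log\|F\||>T\}\asymp T^{-c(F)}$ for large $T$. Otherwise this volume decays exponentially. Hence $\log\|F\|\in L^r(Y,\Omega^n)$ for $0<r<\infty$ if and only if $r<c(F)$.

b) If $Z$ is a non-compact subvariety not contained in the support of $\div(F)$, then
$\vol(Z\cap\{|\log\|F\||>T\})\ll T^{-c(Z)}$. For cusp forms this is the exact order.
\end{thm}

For a cusp form on $\Orth(2,p)$ the exact range is therefore $r<p$ in Witt rank one and $r<p-1$ in Witt rank two. For integrals of $\log\|F\|$ in arithmetic intersection theory see \cite{BrKue}, \cite{BKK}, \cite{Ho}.

The upper bound in Theorem \ref{mass}a, as well as Theorems \ref{mass}b and \ref{tail}b, will be proved for the image of any period map, with the Baily-Borel compactification of Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT}.

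The norm estimates of Hodge theory take the place of the curve lemma used in \cite{Br}. They show that $\Omega$ is dominated by a form whose potential has bounded gradient. An inequality of Donnelly-Fefferman type \cite{DF} then lets us replace the factors of $\Omega^d$, one at a time, by smooth forms on $\PP^M$. There B\'ezout's theorem provides the uniformity.

\section{Preliminaries}\label{sect2}

We write $f\ll g$ if $|f|\leq Cg$, and $f\asymp g$ if $f\ll g\ll f$. The same notation is used for semi-positive forms. The letter $\delta$ denotes small positive constants. We put $d^c=\frac1{4\pi i}(\partial-\bar\partial)$ and let $\omega=dd^c\log|x|^2$ be the Fubini-Study form. Off $W$ we have
\[
\omega_W:=\omega-dd^ch_W=l^{-1}dd^c\log\sum|P_i|^2\geq0 .
\]
By the {\L}ojasiewicz inequality, the pull back of $h_W$ under a holomorphic map from a manifold is locally $\asymp1+|\log\operatorname{dist}|$, the distance being taken to the preimage of $W$.

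Let $\overline Y$ be a smooth projective toroidal compactification whose boundary $E$ has simple normal crossings, and let $\pi:\overline Y\to X$ be the natural map. We use the following standard facts (\cite{BB}, \cite{AMRT} Chapter III, \cite{Mu} \S3). Let $\calF$ be a rational boundary component above the stratum $B$.

\smallskip
(S1) We have $\calH=\{(z,w,t)\in\C^u\times\C^v\times\calF;\ y:=\Im z-H_t(w,w)\in\calC\}$, with $H_t$ real bilinear. The unipotent radical of the normalizer of $\calF$ is transitive on the fibers of $(y,t)$. The two factors of the Levi group act transitively on $\calC$ and on $\calF$, and the first contains the dilations $(\lambda z,\lambda^{1/2}w,t)$. The transformation law of $K$ under these groups gives the factorization used in the introduction. Thus
\begin{equation}\label{split}
\Omega=\Omega_B-\beta\,dd^c\log h_B,\qquad\beta=(2u+v)/k_0,
\end{equation}
with an invariant K\"ahler form $\Omega_B$ on $\calF$. Up to a constant, $\Omega^n$ is $K$ times Lebesgue measure.

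\smallskip
(S2) A point of $E$ above $B$ has coordinates $q_1,\dots,q_n$ with $E=\{q_1\cdots q_m=0\}$, where $q_1,\dots,q_m$ are of the form $e^{2\pi i\lambda(z)}$. Throughout we write $y_j=-\frac1{2\pi}\log|q_j|$. Then
\[
y=y_1N_1+\dots+y_mN_m+O(1),
\]
where $N_1,\dots,N_m$ generate a cone of the chosen decomposition whose relative interior lies in $\calC$. The faces of this cone correspond in the same way to the nearby strata of $E$. The form $dz\,dw\,dt$ generates the logarithmic canonical bundle.

\smallskip
(S3) Let $\dim B=b$. Then all $N_j$ lie in $\calC$, and the subgroup of $\Gamma_B$ acting trivially on $\calF$ acts cocompactly on $\calC/\R_{>0}$. The function $h_B$ and the projection $t$ to $B$ are defined on $\Gamma_B\bs\calH$. For open, relatively compact $O\subset B$ and large $T$, the sets $\{t\in O,\ h_B>T\}$ embed in $Y$. They are the intersections with $Y$ of a basis of neighborhoods of the points of $B$.

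\smallskip
For $\dim B=b$ it follows that $h_B\asymp\sum_{j\leq m}y_j\asymp h_{\partial X}$ near every point of $B$. On sufficiently small neighborhoods the constants do not depend on the point, since there are only finitely many cones modulo $\Gamma$. A partition of unity therefore produces normalized heights.

Holomorphy of $F$ at the boundary means that $F=q_1^{\mu_1}\cdots q_m^{\mu_m}f$ in the charts (S2), with $\mu_j\geq0$ and $f=\sum f_\lambda q^\lambda$ holomorphic. Then
\begin{equation}\label{nu}
\nu_F\Big(\sum_{j\leq m}y_jN_j\Big)=\min_{f_\lambda\neq0}\ \sum_{j\leq m}(\mu_j+\lambda_j)y_j .
\end{equation}
The minimum may be restricted to the finitely many exponents that are minimal for the componentwise order. At a primitive lattice vector, \eqref{nu} is the order of $F$ along the toroidal divisor of that ray. Hence its restriction to a face is the function $\nu_F$ of the stratum belonging to the face.

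\smallskip
Sections \ref{sect3} and \ref{sect4} use only the following \emph{general setting}. Let $\overline S$ be a smooth projective variety, $E$ a divisor with simple normal crossings, and $S=\overline S-E$. Let $V$ be a polarized integral variation of Hodge structure on $S$ with unipotent local monodromy. We assume:
\begin{enumerate}
\item[(i)] The last non-zero step of the Hodge filtration is a line bundle. Its canonical extension $\calL$ is generated by global sections $s_0,\dots,s_M$, and they define a map $\pi:\overline S\to X\subset\PP^M$ with connected fibers.
\item[(ii)] Along each component of $E$, the logarithm of the monodromy does not annihilate $\calL$.
\end{enumerate}
We put $\partial X=\pi(E)$, omit $\pi^*$, and let $\Omega$ be the Chern form of the Hodge metric on $\calL$. It is semi-positive. By the Schwarz lemma it is bounded by a multiple of the Poincar\'e metric on any product of discs and punctured discs mapping to $S$ (see \cite{Sch}). We consider subvarieties $Z\subset S$ on which $\pi$ is generically finite, and put $c(Z)=\dim Z-\dim\pi(\overline Z\cap E)$, with the closure taken in $\overline S$. Modular forms are rational sections of powers of $\calL$. Cusp forms are regular sections vanishing on $E$.

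Every polarized integral variation $V_0$ with neat monodromy leads to this setting. We drop from $E$ the components with trivial monodromy, across which $V_0$ extends. For $V$ we take a tensor power of $\bigotimes_p\bigwedge^{r_p}V_0$, where the $r_p$ are the ranks of the steps of the Hodge filtration. Then $\calL$ is a power of the Griffiths bundle. This bundle is semiample by \cite{BFMT} Corollary 1.3, so a suitable power satisfies (i). A monodromy logarithm annihilating $\calL$ preserves the limit Hodge filtration of $V_0$. As it has type $(-1,-1)$, it is zero. This gives (ii).

For $S=Y$ we take for $V_0$ the variation attached to the adjoint representation $\mathfrak g$. Then $\calL$ is a power of the logarithmic canonical bundle of $\overline Y$, the Hodge metric is proportional to the Petersson metric, and (i) is \cite{Mu} Proposition 3.4. The theorems are unaffected by a change of $k_0$, so we choose $k_0$ such that $\calL$ has weight one.

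\section{The Hodge metric at the boundary}\label{sect3}

Take coordinates $q_j=e^{2\pi i\tau_j}$ centered at $x\in\overline S$ with $E\subset\{q_1\cdots q_n=0\}$. Let $N_j$ be the monodromy logarithms, so that $N_j=0$ if $\{q_j=0\}\not\subset E$. We trivialize the canonical extension of $V$ by the sections $\exp(\sum\tau_jN_j)\xi$ with $\xi$ flat, and call its fiber $V_x$. We need three results of Hodge theory.

\smallskip
(H1) For $I\subset\{1,\dots,n\}$, the weight filtration $\calW^I$ of $\sum_{i\in I}c_iN_i$, centered at $0$, is the same for all $c_i>0$. The limit Hodge filtration and a shift of $\calW^{\{1,\dots,n\}}$ form a mixed Hodge structure on $V_x$ for which the $N_j$ have type $(-1,-1)$. In particular all $\calW^I_l$ are mixed Hodge substructures (\cite{Sch}, \cite{CK}).

(H2) The bundle $\calL$ has a local generator $s(q)=g(q)s(0)$, where $g(q)\in\operatorname{GL}(V_x)$ is holomorphic and commutes with $N_j$ when $q_j=0$ (\cite{CK} \S2).

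(H3) The filtrations $\calW^{\{1,\dots,j\}}$, $1\leq j\leq n$, have a common splitting $V_x=\bigoplus_{l\in\Z^n}V_l$. For $y_1\geq\dots\geq y_n$ large and $y_{n+1}=1$, the Hodge norm satisfies
\[
\|\xi\|^2\asymp\sum_l|\xi_l|^2\prod_j(y_j/y_{j+1})^{l_j}\qquad(\xi\in V_x).
\]
The same holds for flat sections if the $\Re\tau_j$ are bounded (\cite{CKS} Theorem 5.21, \cite{Ka} \S3.4).

\smallskip
If $Q$ is the polarization, multiplied by a suitable power of $i$, then
\begin{equation}\label{poly}
\|s\|^2=Q\big(e^{2i\sum y_jN_j}s(q),\overline{s(q)}\big).
\end{equation}
Put $\varphi=-\log\sum_\nu\|s_\nu\|^2$, so that $\Omega=\omega+dd^c\varphi$. The next lemma restates the norm estimates on $X$. The limit metric in its proof is that of \cite{GGLR}, and the study of $\calL$ along contracted curves is in the spirit of \cite{GGLR} and \cite{BFMT}.

\begin{lem}\label{norm}
We have $E=\pi^{-1}(\partial X)$, and there are closed algebraic sets $\partial X=X_1\supset\dots\supset X_\ell$ such that $\varphi=-\sum_i\log h_{X_i}+O(1)$ on $S$.
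\end{lem}

\begin{proof}
Let $a(I)$ be the least $l$ with $s(0)\in\calW^I_l$. By (H2) we get the same number from $s(q)$, for any $q$ in the stratum where exactly the $q_i$ with $i\in I$ vanish. So the $a(I)$ are the values of a function $a:\overline S\to\Z$ that is locally constant on the strata of $E$.

For such $q$ and $N=\sum_{i\in I}c_iN_i$ with $c_i>0$, the vector $s(q)$ spans the last step of the limit Hodge filtration. It therefore lies in one piece of the Deligne bigrading, and its class in $\Gr^{\calW^I}_{a(I)}$ is primitive. Consequently $a(I)\geq0$ and
\begin{equation}\label{nil}
N^{a(I)}s(q)\neq0,\qquad N^{a(I)+1}s(q)=0 .
\end{equation}
By (H2) this also holds for $s(0)$. Letting some $c_i$ tend to zero, we find $a(I)\leq a(J)$ for $I\subset J$. By (ii) we have $E=\{a\geq1\}$.

Put $a_j=a(\{1,\dots,j\})$, $a_0=0$, and $\mathbf a=(a_1,\dots,a_n)$. We claim that for $y_1\geq\dots\geq y_n$ large
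\begin{equation}\label{monomial}
\|s\|^2\asymp\prod_jy_j^{a_j-a_{j-1}} .
\end{equation}
The vector $s(0)$ lies in $\calW^*=\bigcap_j\calW^{\{1,\dots,j\}}_{a_j}$, but in none of the substructures $\calW^*\cap\calW^{\{1,\dots,j\}}_{a_j-1}$. These therefore meet the last step of the Hodge filtration trivially. By strictness so does their sum. Hence $s(0)_{\mathbf a}\neq0$, and (H3) gives the lower bound. The components with $l\leq\mathbf a$ satisfy the upper bound. For any other $l$, let $j$ be the first index with $l_j>a_j$. Then $s(q)_l$ vanishes on $q_1=\dots=q_j=0$, so it is $O(e^{-2\pi y_j})$, while $\prod_i(y_i/y_{i+1})^{l_i-a_i}$ is at most a power of $y_j$. This proves \eqref{monomial}.

Next we show that $a$ is constant on the fibers of $\pi$. They are connected and projective, so it suffices to treat an irreducible curve $C$ contracted by $\pi$. Let $I$ index the components of $E$ containing $C$, and let $C^0$ be the complement in $C$ of the other components. Choose a global section $\sigma$ of $\calL$ without zeros on $C$. On the stratum containing $C^0$ define
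\[
\psi=\lim_{\eta\to\infty}\eta^{-a(I)}\|\sigma\|^2,
\]
where $y_i=\eta$ for $i\in I$ and the other coordinates are fixed. By \eqref{poly} and \eqref{nil} the limit exists locally uniformly, and it does not change if the $y_i$ are altered by bounded amounts. So it does not depend on the coordinates. It is positive by \eqref{monomial}, and $-\log\psi$ is plurisubharmonic because $-\log\|\sigma\|^2$ is. By \eqref{monomial} again, $\psi\gg1$ near any $x'\in C-C^0$, and $\psi\to\infty$ at $x'$ if $a(x')>a(I)$. A subharmonic function that is bounded above on a punctured compact curve is constant. Thus $a(x')=a(I)$.

The closed sets $X_i=\pi(\{a\geq i\})$ therefore have preimages $\{a\geq i\}$. In the region considered above, the distance to $\{a\geq i\}$ is $\asymp|q_j|$, where $j$ is the first index with $a_j\geq i$. So $h_{X_i}\asymp y_j$. If there is no such index, then $h_{X_i}\asymp1$. Now \eqref{monomial} says that $\|s\|^2\asymp\prod_ih_{X_i}$. Finitely many such regions cover $S$.
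\end{proof}

We may assume that $h_i:=h_{X_i}\geq2\ell$. Put $\varphi_0=-\sum\log h_i$. Then
\begin{equation}\label{model}
\Omega_0:=\omega+dd^c\varphi_0\asymp\omega+\sum_i\Big(\frac{\omega_{X_i}}{h_i}+\frac{dh_i\wedge d^ch_i}{h_i^2}\Big).
\end{equation}
Let $\psi$ now denote the bounded function $\varphi-\varphi_0-\sup(\varphi-\varphi_0)$, and put $\widetilde\varphi=\varphi_0+\frac12e^\psi$. We have
\[
\widetilde\Omega:=\omega+dd^c\widetilde\varphi=\Omega_0+\tfrac12e^\psi(\Omega-\Omega_0+d\psi\wedge d^c\psi)\gg\Omega_0+\Omega+d\psi\wedge d^c\psi .
\]
It follows that
\begin{equation}\label{grad}
\omega,\ \Omega,\ \Omega_0\ll\widetilde\Omega,\qquad df\wedge d^cf\ll\widetilde\Omega\quad\text{for }f=\log h_i,\ \varphi,\ \widetilde\varphi .
\end{equation}
Moreover, $\widetilde\varphi\to-\infty$ along $E$.

\begin{rem*}
The injectivity radius of $Y$ is $\asymp1/h_{\partial X}$. Indeed, the loop around a boundary divisor $q_j=0$ is non-trivial and has length $\ll1/y_j$. Conversely, suppose that $\gamma\neq1$ has sufficiently small displacement at a point. Then it is unipotent, by Kronecker's theorem and neatness, and its displacement is comparable to the Hodge norm of $\log\gamma$. This vector lies in a fixed lattice of $\mathfrak g$, where all weights satisfy $|l_j|\leq2$. So (H3) gives $\|\log\gamma\|\gg1/h_{\partial X}$.
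\end{rem*}

\section{The volume of a subvariety near the boundary}\label{sect4}

Let $Z\subset S$ be a subvariety of dimension $d\geq1$, and put $\deg Z=\int_Z\omega^d$.

\begin{lem}\label{hardy}
Let $\Sigma$ be a product of $d-1$ smooth closed semi-positive $(1,1)$-forms on $S$, and let $\chi$ be a smooth real function on $S$. Then
\[
\int_Z\chi^2\,\widetilde\Omega\wedge\Sigma\ll\int_Z(\chi^2\omega+d\chi\wedge d^c\chi)\wedge\Sigma,
\]
with a constant independent of $Z$, $\Sigma$ and $\chi$.
\end{lem}

\begin{proof}
Let $\kappa_0$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. The function $\kappa=\kappa_0(\widetilde\varphi/R)$ has compact support in $S$. By Stokes' theorem,
\[
\int_Z\kappa\chi^2\widetilde\Omega\wedge\Sigma=\int_Z\big(\kappa\chi^2\omega-\chi^2d\kappa\wedge d^c\widetilde\varphi-2\kappa\chi\,d\chi\wedge d^c\widetilde\varphi\big)\wedge\Sigma .
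\]
The second term on the right is non-positive. By \eqref{grad} and the Cauchy-Schwarz inequality, the third is at most half the left side plus a constant times $\int_Zd\chi\wedge d^c\chi\wedge\Sigma$. Now let $R\to\infty$.
\end{proof}

Applying this $d$ times with $\chi=1$, we get $\int_Z\widetilde\Omega^d\ll\deg Z$. Suppose that $\chi$ is bounded and that $df\wedge d^cf$ and the factors of $\Sigma$ are $\ll\widetilde\Omega$. Then $\int_Z\chi\,d\kappa\wedge d^cf\wedge\Sigma=O(1/R)$, and therefore
\begin{equation}\label{stokes}
\int_Zd(\chi\,d^cf\wedge\Sigma)=0
\end{equation}
whenever the integrand is integrable. With $\chi=1$ and $f=\varphi$ we recover the identity of Mumford and Koll\'ar,
\begin{equation}\label{voldeg}
\vol(Z)=\deg Z .
\end{equation}

\begin{lem}\label{bezout}
Let $W\subset\PP^M$ be an algebraic set with $\dim W<j\leq d$. If $\theta_1,\dots,\theta_{d-j}$ are smooth closed semi-positive forms on $\PP^M$ cohomologous to $\omega$, then
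\[
\int_{Z\cap\{h_W\geq T\}}\omega^j\wedge\theta_1\wedge\dots\wedge\theta_{d-j}\ll e^{-\delta T}\deg Z,
\]
with constants independent of $Z$ and the $\theta_i$.
\end{lem}

\begin{proof}
By push forward we may regard $Z$ as a subvariety of $\PP^M$. It suffices to integrate over the closed unit polydisc $\Delta$ of a standard affine chart. There $\omega$ is bounded by the Euclidean form. So we may replace $\omega^j$ by the pull back of Lebesgue measure under a coordinate projection $p:\C^M\to\C^j$, and we may assume that $p$ is dominant on $Z$.

Some polynomial $P\neq0$ vanishes on $p(W\cap\C^M)$. By the Nullstellensatz, $|P\circ p|\ll e^{-\delta h_W}$ on $\Delta$. Hence $p(\Delta\cap\{h_W\geq T\})$ has exponentially small measure. A general fiber of $p$ on $Z$ has pure dimension $d-j$, and its degree is at most $\deg Z$ by B\'ezout's theorem. This degree is the integral of $\theta_1\wedge\dots\wedge\theta_{d-j}$ over the fiber. The lemma follows from Fubini's theorem.
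\end{proof}

\begin{lem}\label{tube}
Let $W,W'\subset X$ be algebraic sets with $\dim W'<\dim W=b_0\leq d$, where $W'$ may be empty. For $T,R\geq1$ we have, uniformly in $Z$,
\begin{align}
\label{tube1}\vol(Z\cap\{h_W\geq T\})&\ll T^{b_0-d}\vol(Z),\\
\label{tube2}\limsup_{T\to\infty}\,T^{d-b_0}\vol(Z\cap\{h_W\geq T,\ h_{W'}\geq R\})&\ll R^{-1}\vol(Z).
\end{align}
\end{lem}

\begin{proof}
Choose a smooth convex function $\vartheta$ on $\R$ that is constant on $(-\infty,-2]$, with $0\leq\vartheta'\leq1$ and with $\vartheta''\geq1/4$ on $[-1,0]$. The form
\[
\theta_T=\omega+T\,dd^c\vartheta(-h_W/T)=(1-\vartheta')\omega+\vartheta'\omega_W+T^{-1}\vartheta''\,dh_W\wedge d^ch_W
\]
is smooth and semi-positive on $\PP^M$ and cohomologous to $\omega$. For $0\leq i<d$ let $\chi_i$ be a fixed smooth function of $h_W/T$ with values in $[0,1]$, equal to $1$ for $h_W\geq2^{-i}T$ and to $0$ for $h_W\leq2^{-i-1}T$. Then $d\chi_i\wedge d^c\chi_i\ll\theta_T/T$. With $\Theta=\omega+\theta_T/T$, Lemma \ref{hardy} gives
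\[
\int_{Z\cap\{h_W\geq2^{-i}T\}}\widetilde\Omega^{d-i}\wedge\Theta^i\ll\int_{Z\cap\{h_W\geq2^{-i-1}T\}}\widetilde\Omega^{d-i-1}\wedge\Theta^{i+1}.
\]
Combining these $d$ inequalities, we obtain
\[
\vol(Z\cap\{h_W\geq T\})\ll\sum_{j=0}^dT^{j-d}\int_{Z\cap\{h_W\geq2^{-d}T\}}\omega^j\wedge\theta_T^{d-j}.
\]
Each integral is at most $\deg Z$. For $j>b_0$ it is $\ll e^{-\delta T}\deg Z$ by Lemma \ref{bezout}. In view of \eqref{voldeg} this proves \eqref{tube1}.

If $W'$ is empty, then $h_{W'}$ is bounded and \eqref{tube2} follows. Otherwise construct $\theta'_R$ and $\chi_i'$ from $W'$ and $R$ in the same way, and use the cutoffs $\chi_i\chi_i'$. The volume in \eqref{tube2} is then bounded by a multiple of the sum of the terms
\[
R^{-j}T^{-l}\int\omega^i\wedge(\theta'_R)^j\wedge\theta_T^l\qquad(i+j+l=d),
\]
the integrals being over $Z\cap\{h_W\geq2^{-d}T,\ h_{W'}\geq2^{-d}R\}$. Fix $R$. The terms with $l>d-b_0$ are $O(T^{b_0-d-1})$. Those with $l<d-b_0$ are exponentially small in $T$, by Lemma \ref{bezout} for $W$, because $\theta'_R$ is bounded by a multiple of $\omega$. Let $l=d-b_0$. If $j\geq1$, the term is at most $R^{-1}T^{b_0-d}\deg Z$. If $j=0$, then $i=b_0>\dim W'$, and Lemma \ref{bezout} for $W'$ gives the bound $O(e^{-\delta R}T^{b_0-d}\deg Z)$.
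\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
We may take $h=h_1$. The upper bound in a) is trivial for $d\leq b$, and otherwise it is \eqref{tube1} with $W=\partial X$.

For b), put $W=\pi(\overline Z\cap E)$, $b_0=\dim W$ and $c_0=d-b_0=c(Z)$. On $Z$ we have $h\asymp h_W$. So \eqref{tube1} gives
\begin{equation}\label{upper}
\vol(Z\cap\{h>T\})\ll T^{-c_0}.
\end{equation}

To prove the opposite bound we use a form of the comparison principle of \cite{BeTa}. Let $\varphi_1=\varphi_0+\frac12\log h$ and $\Omega_1=\omega+dd^c\varphi_1$. Then $\Omega_1\asymp\Omega_0$, and $f=\varphi_1-\varphi$ equals $\frac12\log h+O(1)$. Apply \eqref{stokes} with $\chi=\kappa_0(f-\tau)$, where $\tau\in\R$, and $\Sigma=\sum_j\Omega^j\wedge\Omega_1^{d-1-j}$. We get
\[
\int_Z\chi\,(\Omega^d-\Omega_1^d)=\int_Z\kappa_0'(f-\tau)\,df\wedge d^cf\wedge\Sigma\geq0 .
\]
With a suitable choice of $\tau$ and a constant $A$, this and \eqref{model} give
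\begin{equation}\label{lower}
\vol(Z\cap\{h>T\})\gg\int_{Z\cap\{h>AT\}}\frac{dh\wedge d^ch}{h^{c_0+1}}\wedge\omega^{b_0}\wedge\omega_{\partial X}^{c_0-1}.
\end{equation}
Consider the normalized blow-up of $\pi(\overline Z)$ along the ideal of the polynomials $P_i$ defining $h$. Some prime divisor $D$ above $W$ dominates a component of dimension $b_0$. The forms $\omega$ and $l\omega_{\partial X}$ are the pull backs of the two Fubini-Study forms under a finite map from the blow-up to a product of projective spaces. At a general point of $D$, the form $\omega|_D$ thus has rank $b_0$, and $\omega_{\partial X}$ is positive on its kernel. So $\omega^{b_0}\wedge\omega_{\partial X}^{c_0-1}$ is a volume form on $D$ there. Near such a point $D=\{q=0\}$, and $h+\mu\log|q|$ is smooth for some $\mu>0$. The integrand in \eqref{lower} is therefore $\gg|q|^{-2}|\log|q||^{-c_0-1}$ times Lebesgue measure. Hence the integral is $\gg T^{-c_0}$.

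It remains to show that the limit exists. Choose an algebraic set $W'\subset W$ of smaller dimension such that the function $a$ of Lemma \ref{norm} is locally constant on $W-W'$. Let $\xi:\PP^M\to[0,1]$ be smooth, zero near $W'$, and equal to $1$ where $h_{W'}\leq R$. By Lemma \ref{expansion} below, the measures
\[
m_T=T^{c_0}(h/T)_*(\xi\,\Omega^d|_Z)
\]
converge vaguely on $(0,\infty)$. The limit is homogeneous of degree $-c_0$ under dilations, so it has no atoms. By \eqref{upper}, $m_T((A,\infty))\ll A^{-c_0}$. Hence $m_T((1,\infty))$ converges. By \eqref{tube2}, the upper and lower limits in b) now differ by $O(1/R)$. Letting $R\to\infty$ proves b).

Finally we prove the lower bound in a), where $S=Y$. Let $d>b$. Cutting $X$ successively by hypersurfaces, we find an irreducible variety of dimension $d$ containing a stratum of dimension $b$. It meets $Y$, and b) applies with $c(Z)=d-b$.

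Let $d\leq b$, and take a subvariety $W\subset\partial X$ of dimension $d$. There is a complete intersection cycle $Z_0$ in $X$ of dimension $d$ with $W$ as a component. It is the limit of general complete intersections $Z_\eps$, which have no component in $\partial X$. By \eqref{voldeg}, $\vol(Z_\eps\cap Y)=\deg Z_0$, whereas for every $T$
\[
\limsup_{\eps\to0}\vol(Z_\eps\cap\{h\leq T\})\leq\vol(Z_0\cap Y)\leq\deg Z_0-\deg W .
\]
So the supremum in a) is at least $\deg W/\deg Z_0$.
\end{proof}

\begin{lem}\label{expansion}
In the above notation, $T^{c_0}\int_Z\xi\,\chi(h/T)\,\Omega^d$ converges as $T\to\infty$ for every $\chi\in C_c^\infty(0,\infty)$.
\end{lem}

\begin{proof}
We show that the integral equals $T^dg(1/T)$ for large $T$, with $g$ smooth up to $0$. Since it is $O(T^{-c_0})$ by \eqref{upper}, Taylor's theorem then gives the assertion.

Resolve $\overline Z$ so that the $P_i$ generate the ideal of a divisor with normal crossings. By a partition of unity it suffices to work in a small chart above a point of $W-W'$, with boundary $q_1\cdots q_m=0$. There $h$ is a positive linear combination of $y_1,\dots,y_m$ plus a smooth function. By \eqref{poly}, $P=\|s\|^2$ is a polynomial in $y=(y_1,\dots,y_m)$ whose coefficients are smooth in $q$. By Lemma \ref{norm} and the choice of $W'$,
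\begin{equation}\label{Pa}
P\asymp(y_1+\dots+y_m)^a,
\end{equation}
where $a$ is now a constant.

For $I\subset\{1,\dots,m\}$ let $P^I$ arise from $P$ by putting $q_j=0$ in the coefficients for all $j\leq m$ with $j\notin I$. Let these $y_j$ tend to infinity along rays, keeping the other coordinates fixed. Then \eqref{Pa} shows that $P^I$ has degree at most $a$ in them. Write
\[
P=\sum_JP_J,\qquad P_J=\sum_{I\subset J}(-1)^{|J-I|}P^I .
\]
Then $P_J$ has degree at most $a$ in the $y_j$ with $j\notin J$, and its coefficients vanish on $q_j=0$ for every $j\in J$. Put $\Xi_j=(q_jy_j^i)_{0\leq i\leq i_0}$ with $i_0$ large. By Taylor's formula, $T^{-a}P$ is a smooth function of
\[
y/T,\quad 1/T,\quad\Xi_1,\dots,\Xi_m,\quad q_{m+1},\dots,q_d .
\]
The class of such functions contains $\xi$ and $\chi(h/T)$. It is stable under differentiation with respect to $y_j$, $\arg q_j$ ($j\leq m$) and the remaining coordinates. By \eqref{Pa} it contains a function equal to $\log(T^{-a}P)$ near the support of $\chi(h/T)$. Since $\Omega=-dd^c\log(T^{-a}P)$, the local integral is the Lebesgue integral in these coordinates, with $y\in[0,\infty)^m$, of a smooth compactly supported function $G$ of the displayed variables.

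Decompose $G=\sum_JG_J$ as above, now by putting blocks $\Xi_j$ equal to zero. Then $G_J$ does not involve $\Xi_j$ for $j\notin J$. Together with all its derivatives in the first two arguments it is $O(\prod_{j\in J}e^{-y_j})$. Substitute $y_j=T\eta_j$ for $j\notin J$ and differentiate under the integral sign. We find that the integral of $G_J$ is $T^{m-|J|}$ times a function of $1/T$ that is smooth up to $0$.
\end{proof}

\section{The distribution of the logarithm of a modular form}\label{sect5}

We call a function $\varrho$ \emph{negligible} if $\vol\{|\varrho|>T\}\ll e^{-\delta T}$. Sums of negligible functions are negligible. By Lemma \ref{norm} and \eqref{upper}, $\varphi$ is negligible. In a chart with boundary $q_1\cdots q_m=0$, the bound by the Poincar\'e metric shows that $y_j$ is negligible for $j>m$.

\begin{proof}[Proof of Theorem \ref{tail}]
a) Cover $\overline Y$ by finitely many small charts as in (S2), allowing $m=0$. Lemma \ref{remez} below shows that in each of them
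\begin{equation}\label{trop}
\log\|F\|=-2\pi\,\nu_F\Big(\sum_{j\leq m}y_jN_j\Big)+\varrho
\end{equation}
with $\varrho$ negligible. This settles the case $c(F)=\infty$.

Otherwise let $W$ be the union of the strata of codimension at least $c(F)$. It is closed. We may restrict to the part of a chart where $y_1\geq\dots\geq y_m$. Let $j$ be the first index such that $\{q_1=\dots=q_j=0\}$ maps into $W$. If there is none, then $\nu_F$ vanishes on the cone of the chart. If there is one, then $\nu_F$ vanishes on the face spanned by $N_1,\dots,N_{j-1}$. It is Lipschitz by \eqref{nu}, so
\[
\nu_F\Big(\sum y_iN_i\Big)\ll y_j\ll h_W .
\]
The upper bound now follows from \eqref{tube1} with $Z=Y$.

For the lower bound choose a stratum with $u+v=c(F)$ and $\nu_F\not\equiv0$. There is a closed ball $U$ in the interior of a cone of dimension $u$ of the decomposition on which $|\nu_F|\geq1$. In a chart belonging to this cone, consider the set where $\sum y_jN_j\in TU$. On it $h_B\asymp T$, so by (S1) its volume is $\asymp T^uT^{-(2u+v)}=T^{-c(F)}$. By \eqref{trop} we have $|\log\|F\||>T$ there, outside a set of exponentially small volume.

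b) Take a resolution of $\overline Z$ on which the boundary and the divisor of $F$ have normal crossings. In its charts $\log\|F\|\ll h+\sum_{j>m}y_j$, so \eqref{upper} gives the upper bound. For a cusp form, Lemma \ref{norm} gives $\log\|F\|\leq-\delta h+O(1)$. The lower bound then follows from Theorem \ref{mass}b.
\end{proof}

\begin{lem}\label{remez}
In a sufficiently small chart, the function $\varrho$ defined by \eqref{trop} is negligible.
\end{lem}

\begin{proof}
By additivity we may assume that $F=q^\mu f$ is holomorphic. We have $\log\|F\|=\log|F|-k\varphi/2+O(1)$. Let $\Lambda$ be the finite set of minimal exponents of $f$. For $r=(|q_1|,\dots,|q_n|)$ put $M(r)=\max_{\lambda\in\Lambda}r^\lambda$. Since $\varphi$ and the $y_j$ with $j>m$ are negligible, \eqref{nu} reduces the claim to the negligibility of $\log(|f|/M(r))$.

We can write $f=\sum_{\lambda\in\Lambda}q^\lambda g_\lambda$ with holomorphic $g_\lambda$. So for small $r$ the functions
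\[
f_r(\zeta)=f(r_1\zeta_1,\dots,r_n\zeta_n)/M(r)
\]
are uniformly bounded on the polydisc of radius $2$. Each has a Taylor coefficient with index in $\Lambda$ whose modulus is at least $\min_\Lambda|f_\lambda|$. Hence they lie in a compact family of non-zero holomorphic functions.

A member of this family restricts to a non-zero real analytic function on the torus $|\zeta_j|=1$. At any point of the torus, some directional derivative of some order of its real or imaginary part is non-zero. This persists for nearby points and nearby members. If a real function on an interval satisfies $|g^{(i)}|\geq1$ with $i\geq 1$, then $\{|g|\leq\eps\}$ has measure $O(\eps^{1/i})$ (see \cite{CCW}). By compactness, the subset of the torus where $|f_r|<e^{-T}$ has Haar measure $O(e^{-\delta T})$, uniformly in $r$. Finally, $\Omega^n$ is bounded by a multiple of the Poincar\'e measure, which is finite on the chart and invariant under the torus. Integration over $r$ gives the lemma.
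\end{proof}

\section{The degree formula}\label{sect6}

\begin{proof}[Proof of Theorem \ref{degree}]
The formula in b) is additive in $F$, so we assume throughout that $F$ is holomorphic. Let $E_i$ be the components of $E$ and $N_i$ the corresponding primitive vectors. The Poincar\'e-Lelong formula on $\overline Y$ gives
\[
dd^c(\log\|F\|^2+k\varphi)=[\overline{\div(F)}]+\sum_i\nu_F(N_i)[E_i]-k\omega .
\]
We pair this with $\omega^{n-1}$ and use \eqref{voldeg} to obtain
\begin{equation}\label{global}
k\vol(Y)=\int_{\div(F)}\Omega^{n-1}+\sum_i\nu_F(N_i)\int_{E_i}\omega^{n-1}.
\end{equation}
The terms of the sum are non-negative, and they vanish unless $\dim\pi(E_i)=n-1$. This proves a) for $c=1$. For $c\geq2$ the sum is zero, and a) follows from Theorem \ref{mass}a, applied to the components of $\div(F)$.

Consider b) for $c=1$. A stratum $B$ of dimension $n-1$ has $u=1$ and $v=0$. Exactly one $E_i$ lies above it, the map $E_i\to\overline B$ is birational, and $\nu_F(N_i)=\ord_B(F)$. By \eqref{split} we have $\alpha_B=\frac{n\beta}{4\pi}\int_B\Omega_B^{n-1}$, that is, $\gamma_B=\int_B\Omega_B^{n-1}$. So b) follows from \eqref{global} once we know that $\int_B\Omega_B^{n-1}=\int_B\omega^{n-1}$. Here $\calH=\H\times\calF$. This splitting is rational, since the group of the first factor is the normal closure of the translations in $z$. Passing to a finite cover, we may assume that $\Gamma$ is a product. The required identity is then \eqref{voldeg} for the arithmetic quotient $B$.

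From now on let $c\geq2$, and let $\mu_F$ be the positive measure $[\div(F)]\wedge\Omega^{n-1}$. By \eqref{global} we have to show that
\begin{equation}\label{goal}
T^{c-1}\mu_F\{h>T\}\longrightarrow\sum_{\dim B=b}\gamma_B\ord_B(F).
\end{equation}
Fix a stratum $B$ of dimension $b$. Put $\rho=\log h_B$, and let $dm_B$ be the invariant probability measure on $B$. Let $\xi\in C_c^\infty(B)$ and $\chi\in C_c^\infty(\R)$. After integration over the compact fibers of $(y,t)$, the measure $\Omega^n$ becomes by (S1) the product of $dm_B$, of $e^{-c\rho}d\rho$, and of a measure on the set of rays in $\calC$. The definitions of $\alpha_B$ and $\ord_B$ therefore give
\begin{equation}\label{product}
\int_{\Gamma_B\bs\calH}\nu_F(y)\,\xi(t)\chi(\rho)\,\Omega^n=c\,\alpha_B\ord_B(F)\int_B\xi\,dm_B\int_\R\chi(\rho)e^{(1-c)\rho}d\rho .
\end{equation}

Let $\Delta\xi$ be the trace of $dd^c\xi$ with respect to $\Omega_B$. We claim that
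\begin{equation}\label{laplace}
n\,dd^c\big(\xi(t)\chi(\rho)\big)\wedge\Omega^{n-1}=\big(\beta^{-1}\xi\,(\chi''-c\chi')+\chi\,\Delta\xi\big)\Omega^n .
\end{equation}
By unipotent invariance it suffices to check this at $w=0$. There $d\rho$ and $dd^c\rho$ do not involve $dt$ or $d\bar t$, and the $z$-, $w$- and $t$-directions are mutually orthogonal. So the mixed terms have trace zero, and by \eqref{split} the trace of $dd^c\rho$ is $-c/\beta$. Euler's relations $\nabla\rho\cdot y=1$ and $\operatorname{Hess}(\rho)\,y=-\nabla\rho$ show that the trace of $d\rho\wedge d^c\rho$ is $1/\beta$. This proves \eqref{laplace}.

For large $T$, the function $\sigma_T=\xi(t)\chi(\rho-\log T)$ belongs to $C_c^\infty(Y)$ by (S3). Its support has volume $O(T^{-c})$. Hence
\[
\int\sigma_T\,d\mu_F=\int_Y\log\|F\|^2\,dd^c\sigma_T\wedge\Omega^{n-1}+O(T^{-c}).
\]
These supports are covered by finitely many fixed charts centered above $B$. On them \eqref{trop} and (S2) give
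\[
\log\|F\|^2=-4\pi\nu_F(y)+o(T)+2\varrho,
\]
because $\nu_F$ is continuous and homogeneous on $\calC$ and all $N_j$ lie in $\calC$. By \eqref{laplace}, the term $o(T)$ contributes $o(T^{1-c})$. A negligible function lies in $L^{2c}$, so by H\"older's inequality $\varrho$ contributes $O(T^{1/2-c})$. We evaluate the main term by \eqref{product} and \eqref{laplace}, using $\int\Delta\xi\,dm_B=0$ and
\[
\int(\chi''-c\chi')e^{(1-c)\rho}d\rho=(1-c)\int\chi\,e^{(1-c)\rho}d\rho .
\]
Since $\gamma_B=4\pi c\,\alpha_B/(n\beta)$, the result is
\[
T^{c-1}\int\sigma_T\,d\mu_F\longrightarrow\gamma_B\ord_B(F)\int_B\xi\,dm_B\cdot(c-1)\int_\R\chi\,e^{(1-c)\rho}d\rho .
\]
Let $\xi\geq0$. The measure $\mu_F$ is positive, and $T^{c-1}\mu_F\{h>AT\}\ll A^{1-c}$ by a). We may therefore replace $\chi$ by the characteristic function of $(0,\infty)$. As $h/h_B\to1$ uniformly above the support of $\xi$, we get
\begin{equation}\label{local}
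T^{c-1}\int_{h>T}\xi(t)\,d\mu_F\longrightarrow\gamma_B\ord_B(F)\int_B\xi\,dm_B,
\end{equation}
where the integral on the left is taken in the neighborhood given by (S3).

It remains to see that the smaller strata do not contribute. Let $W'$ be their union. For each $B$ of dimension $b$ choose $\xi_B\in C_c^\infty(B)$ with values in $[0,1]$, equal to $1$ near the compact set $B\cap\{h_{W'}\leq R\}$. For large $T$, every point with $h>T$ and $h_{W'}\leq R$ lies near some $B$ and has $\xi_B(t)=1$. By \eqref{tube2}, the difference between the left side of \eqref{goal} and the sum of the left sides of \eqref{local} has upper limit $O(1/R)$. Since $\int\xi_B\,dm_B\to1$ as $R\to\infty$, this proves \eqref{goal}.
\end{proof}

Integrating Theorem \ref{degree} over $T$, we obtain:

\begin{cor}
Let $c\geq2$ and $0\leq r<c-1$. Then $\int_{\div(F)}h^r\,\Omega^{n-1}\ll k$, uniformly for all holomorphic modular forms $F$ of all weights $k$. For $r=c-1$ the integral diverges whenever $F$ vanishes on a stratum of dimension $b$.
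\end{cor}

In particular, for $c\geq2$ the measures $k^{-1}\mu_F$ form a tight family, and all their weak limits have mass $\vol(Y)$. By \eqref{local}, each number $\ord_B(F)$ can be read off from the volume growth of $\div(F)$ near any one point of $B$.

\end{document}
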